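\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\Fq}{\mathfrak{q}}
\newcommand{\FQ}{\mathfrak{Q}}
\newcommand{\Fl}{\mathfrak{l}}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

\numberwithin{equation}{section}
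\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}

\begin{document}

\title[The equation $x^7+y^7=dz^n$]{On the generalized Fermat equation $x^7+y^7=dz^n$ \\ with varying coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\calD$ be the set of positive integers with no prime factor congruent to $1$ modulo $7$. We prove that, for almost all $d\in\calD$, the equation
$$x^7+y^7=dz^n$$
has no non-trivial primitive solution for any integer $n\ge2$. This was known for $d=3$ by work of Billerey, Chen, Dieulefait and Freitas. We also prove that, for every $d\ge3$ in $\calD$, there is no such solution when $n$ is a sufficiently large prime.

The main step is the resolution of $(x^7+y^7)/(x+y)=7z^p$ for all large primes $p$. It combines a multi-Frey argument with a version of Mazur's method for Cartan images over $\Q(\zeta_7)^+$.
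\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the generalized Fermat equation
\begin{equation}\label{E:main}
x^7+y^7=dz^n,
\end{equation}
in which both the coefficient $d\ge1$ and the exponent $n\ge2$ vary. An integer solution $(a,b,c)$ will be called \emph{non-trivial} when $abc\ne0$, and \emph{primitive} when $\gcd(a,b)=1$.

We begin with what is known. For $d=3$, Freitas~\cite{F} showed that there are no non-trivial primitive solutions when $n$ is a large prime. Billerey, Chen, Dieulefait and Freitas~\cite{BCDF} extended this to all $n\ge2$. Both proofs compute Hilbert newforms whose level depends on $d$. For certain infinite families of coefficients, Freitas~\cite{F} excluded the solutions with $7\nmid c$ when $n\ge17$ is prime. For a \emph{fixed} exponent, Kraus~\cite{Kraus02} showed that, under natural conditions, only finitely many coefficients admit a solution.

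For the equation $x^r+y^r=dz^p$ with $r\ge5$ prime, Freitas and Najman~\cite{FN} treat a positive density of exponents, under local conditions on the solution. Kara, Mocanu and \"Ozman~\cite{KMO} treat all large exponents, assuming a weak Frey--Mazur conjecture. Recently Freitas~\cite{F26} proved that for each $r\ge11$ there exist infinitely many $d$ with no solutions for large $p$, and new cases with $d=1$ were obtained in~\cite{Legendre}.

Let $\calD$ be the set of positive integers having no prime factor congruent to $1$ modulo $7$. Our first result extends the conclusion of the main theorem of~\cite{BCDF} to almost all of $\calD$.

\begin{theorem}\label{T:alln}
Let $\calD_0$ be the set of $d\in\calD$ such that, for all integers $n\ge2$, equation~\eqref{E:main} has no non-trivial primitive solution.
\begin{enumerate}
\item Let $m$ be one of $4,6,7,13$, or a prime congruent to $\pm5$ or $\pm11$ modulo $28$. Then $\calD_0$ contains all but finitely many of the multiples of $m$ in $\calD$.
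\item The set $\calD_0$ has relative density $1$ in $\calD$.
\end{enumerate}
\end{theorem}

For large exponents, no coefficient $d\ge3$ in $\calD$ has to be left out.

\begin{theorem}\label{T:alld}
Let $d\in\calD$ with $d\ge3$. There is an effectively computable constant $C$, depending only on the primes dividing $d$, such that~\eqref{E:main} has no non-trivial primitive solution when $n$ has a prime factor larger than $C$.
\end{theorem}

\begin{corollary}\label{C:finite}
For each $d\in\calD$ with $d\ge3$, equation~\eqref{E:main} has only finitely many non-trivial primitive solutions, all exponents $n\ge2$ being counted together.
\end{corollary}

Neither hypothesis of Theorem~\ref{T:alld} can simply be dropped, since $1^7+1^7=2$ and $2^7+1^7=3\cdot43$.

The obstacle to varying $d$ is the solution $(1,-1,0)$, which is present for all $d$ and $n$. The usual remedy is a Frey curve that degenerates there, but then $d$ enters the level. We use instead a Frey curve that acquires complex multiplication at $(1,-1)$. This leads to a statement in which $d$ no longer appears.

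\begin{theorem}\label{T:phi}
There is an effectively computable absolute constant $p_0$ such that, for every prime $p>p_0$, the equation
$$x^6-x^5y+x^4y^2-x^3y^3+x^2y^4-xy^5+y^6=7z^p$$
has no integer solution with $\gcd(x,y)=1$ and $(x,y)\ne\pm(1,-1)$.
\end{theorem}

The proofs have three ingredients. In Section~\ref{S:cubic}, a descent over $K=\Q(\zeta_7)^+$ shows that level lowering for this Frey curve can only produce a curve with $j=1728$.

In Section~\ref{S:Cartan} we rule out the resulting Cartan image. The method is that of Mazur~\cite{Mazur} and Darmon--Merel~\cite{DM}, and the use of an average of twisted $L$-values to find a suitable quotient of a modular Jacobian comes from Ellenberg~\cite{Ellenberg}. Here the twist is cubic, we compare a point with its Galois conjugate, and we need a non-vanishing result for each individual representation of $\PGL_2(\F_p)$ that can occur.

Theorem~\ref{T:alld} also requires us to deal with the pairs $(1,0)$ and $(1,1)$. For this, Section~\ref{S:alld} uses a Frey curve whose Legendre parameter has absolute value $1$, together with Kronecker's theorem on roots of unity and one cubic Thue equation.

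Our results have the following limits. The finite exceptional sets in Theorem~\ref{T:alln} depend on Faltings' theorem and are not effective. We do not treat the small exponents for a prescribed $d$, as~\cite{BCDF} does for $d=3$. The case $d=1$ remains open.

\medskip
\paragraph*{\bf Computations} No space of Hilbert newforms is computed. We quote one elimination of classical newforms from~\cite{F} and one Thue equation from~\cite{Thomas}. The other calculations can be done by hand.

\section{Notation and preliminary remarks}\label{S:notation}

Let $\zeta$ be a primitive $7$th root of unity, $L=\Q(\zeta)$ and $K=\Q(\zeta)^+$. For $i=1,2,3$ put $\omega_i=\zeta^i+\zeta^{-i}$ and $f_i=x^2+\omega_ixy+y^2$, so that
$$x^7+y^7=(x+y)\phi_7(x,y),\qquad \phi_7=f_1f_2f_3.$$
The automorphism $\sigma:\zeta\mapsto\zeta^2$ permutes $\omega_1,\omega_2,\omega_3$ cyclically. Its fixed field is $\Q(\sqrt{-7})$.

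The field $K$ has narrow class number $1$. Write $\Fq_2,\Fq_5,\Fq_7$ for its unique primes above $2,5,7$. The element $\varpi=\omega_2-\omega_1$ has norm $7$. We number the primes $\Fl_1,\Fl_2,\Fl_3$ above $13$ so that the residues are as follows.
$$
\begin{array}{c|cccc}
 & \omega_1&\omega_2&\omega_3&\varpi\\ \hline
\Fl_1&7&8&10&1\\
\Fl_2&8&10&7&2\\
\Fl_3&10&7&8&10
\end{array}
$$

Write $x\sim y$ when $x/y\in K^{\times2}$. Let $\calU\simeq\Z^2$ be the group of units of norm $1$. These are exactly the units that are squares modulo $\Fq_7$. As $7$ and $8$ are non-squares modulo $13$ and $10$ is a square, $\calU/\calU^2$ is represented by $1,\omega_1,\omega_2,\omega_3$. For the same reason, the quartic residue symbols at the $\Fl_i$ map $\calU/\calU^4$ onto the group of triples with product $1$. Both groups have order $16$, so an element of $\calU$ that is a fourth power modulo each $\Fl_i$ lies in $\calU^4$. Finally, $\varpi$ and $\omega_2$ are negative at the same two real places, whence $\varpi\sim7\omega_2$.

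Every $\Fq_2$-adic unit $x$ satisfies $x\equiv r^2(1+2\delta(x))\pmod4$ for some $r$ and a unique $\delta(x)\in\F_8$. The map $\delta$ is a homomorphism, trivial on squares, and $\delta(-1)=\delta(7)=1$. Since $K$ has no quadratic extension unramified at all finite places,
\begin{equation}\label{E:delta1}
\delta(\omega_2)\notin\F_2\quad\text{and}\quad\delta(\varpi)\notin\F_2 .
\end{equation}
If $x$ and $1+x$ are both $\Fq_2$-adic units, the identity $1+r^2=(1+r)^2-2r$ gives
\begin{equation}\label{E:delta2}
(1+x)\,\delta(1+x)=x\,\delta(x)+x^{1/2}\quad\text{in }\F_8 .
\end{equation}

Let $a,b$ be coprime integers. The following elementary facts are in~\cite[\S2]{F}. The numbers $a+b$ and $f_i(a,b)$ are pairwise coprime outside $\Fq_7$. Every prime factor $q\ne7$ of $\phi_7(a,b)$ satisfies $q\equiv1\pmod 7$. We have $\ord_7\phi_7(a,b)=1$ if $7\mid a+b$, and $7\nmid\phi_7(a,b)$ otherwise. Lastly, $\phi_7(a,b)\in\{1,7\}$ only if $|a|,|b|\le1$.

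Suppose now that $d\in\calD$, that $(a,b,c)$ is a non-trivial primitive solution of~\eqref{E:main}, and that $p$ is a prime factor of $n$. Then the prime-to-$7$ part of $d$ divides $a+b$, and $7\mid a+b$ if $7\mid d$. Moreover
\begin{equation}\label{E:phi}
\phi_7(a,b)=c_0^p\quad\text{or}\quad\phi_7(a,b)=7c_0^p\qquad\text{for some }c_0\in\Z .
\end{equation}
From now on, ``$p$ large'' means that the prime $p$ exceeds an effectively computable constant. This constant is absolute unless we say otherwise.

\section{The Frey curve over $\Q$}

\subsection{Traces of Frobenius}

Put $\vartheta=-\omega_1(x^2+y^2)+(\omega_1+\omega_2)xy$, so that $\vartheta-\sigma\vartheta=\varpi f_3$. The Frey curve of Kraus~\cite{Kraus99} and Freitas~\cite{F}, in the model of~\cite[\S3]{BCDF}, is
$$E_{x,y}:\ Y^2=\Norm_{K/\Q}(X-\vartheta),\qquad \Delta=2^4\,7^2\,\phi_7(x,y)^2 .$$
Let $a,b$ be coprime. By~\cite[\S3.1]{BCDF}, the curve $E_{a,b}$ has multiplicative reduction at each prime $q\neq7$ dividing $\phi_7(a,b)$. Its conductor exponent at $2$ is $2$ if $4\mid ab$, is $4$ if $2\parallel a+b$, and is $3$ otherwise. At $7$ it has potentially good reduction, with semistability defect $3$ if $7\mid a+b$ and $6$ otherwise.

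The trace $a_q(E_{a,b})$ depends only on $t=a/b\in\PP^1(\F_q)$, and is unchanged by $t\mapsto1/t$. Counting points gives the following table, which covers all $t$ up to inversion.
\begin{equation}\label{E:tableE}
\begin{array}{c|rrrrrrrr}
t&0&1&-1&2&3&4&5&6\\ \hline
a_3&-1&3&-1\\
a_5&-3&1&-1&3\\
a_{13}&-2&-2&-6&6&-2&-2&2&2
\end{array}
\end{equation}

\begin{lemma}\label{L:mod4}
Let $\ell\equiv\pm5,\pm11\pmod{28}$ be prime. Then $a_\ell(E_{1,-1})$ differs from $a_\ell(E_{1,0})$ and from $a_\ell(E_{1,1})$.
\end{lemma}

\begin{proof}
The prime $\ell$ is inert in $K$ and $7$ is a non-square modulo $\ell$. The cubic defining $E_{x,y}$ has no root in $\F_\ell$. Hence $a_\ell(E_{x,y})=2\nu-\ell$, where $\nu$ is the number of $X\in\F_\ell$ at which it takes a non-square value. The product of its $\ell$ values is $\Norm(\vartheta-\vartheta^\ell)=\pm7\phi_7(x,y)$, with a sign depending only on $\ell$. So $a_\ell(E_{x,y})$ modulo $4$ determines whether $\phi_7(x,y)$ is a square modulo $\ell$. Now $\phi_7(1,-1)=7$ and $\phi_7(1,0)=\phi_7(1,1)=1$.
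\end{proof}

\subsection{Consequences for the solutions}

\begin{proposition}\label{P:overQ}
Let $a,b$ be coprime integers satisfying~\eqref{E:phi} with $p$ large. Then $\rhobar_{E_{a,b},p}\simeq\rhobar_{E',p}$, where one of the following holds:
\begin{enumerate}[\upshape(I)]
\item $E'=E_{1,0}$, $7\nmid a+b$ and $20\mid ab$;
\item $E'=E_{1,1}$, $7\nmid a+b$, $2\parallel a+b$, $15\mid a-b$, and $a/b$ or $b/a$ is $0$, $1$, $3$ or $4$ modulo $13$;
\item $E'=E_{1,-1}$ and $5\cdot7\cdot13\mid a+b$.
\end{enumerate}
Moreover, every prime $q\ne7$ dividing $\phi_7(a,b)$ satisfies $q>p+1$.
\end{proposition}

\begin{proof}
By~\eqref{E:phi}, the representation $\rhobar_{E_{a,b},p}$ arises from a newform of level $2^\alpha7^2$ with $\alpha\in\{2,3,4\}$. Freitas~\cite[\S8]{F} compares these newforms, at small primes, with the traces of all the curves $E_{x,y}$. For large $p$ this leaves only the newforms of $E_{1,0}$, $E_{1,1}$ and $E_{1,-1}$. (For $\alpha=2,3$ the computation is repeated in~\cite[\S3.2]{BCDF}.) The conditions at $2$ and $7$ follow by comparing conductor exponents and semistability defects. Those at $3$, $5$ and $13$ follow from~\eqref{E:tableE}.

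Let $q\ne7$ divide $\phi_7(a,b)$. Then $p$ divides one of the positive integers $q+1\pm a_q(E')$. This holds even if $q=p$, by~\cite[Proposition~3]{KO}. Both integers are multiples of $4$, because $q$ splits in $K=\Q(E'[2])$. Thus $4p\le(\sqrt q+1)^2\le2(q+1)$.
\end{proof}

\section{Frey curves over the cubic field}\label{S:cubic}

\subsection{Curves with a point of order two}

Consider the elliptic curve
$$C(u,v):\ Y^2=X(X^2+2uX+v),\qquad\text{and put}\quad w=v-u^2,\quad \mu=w/v .$$
Its invariants are $\Delta=-64v^2w$, $c_4=16(v-4w)$ and $j=64(4\mu-1)^3/\mu$. Passing to the quotient by $(0,0)$ replaces $(u,v,w)$ by $(-2u,-4w,-4v)$.

Over a finite field of odd characteristic,
\begin{equation}\label{E:four}
4\mid\#C(u,v)\iff v\text{ or }-w\text{ is a square}.
\end{equation}
Indeed, if one of them is a square, then the curve or its quotient has full $2$-torsion. Otherwise $(0,0)$ is the only point of order $2$, and it is not a double. Over $\F_{13}$, the absolute value of the trace of Frobenius is as follows.
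\begin{equation}\label{E:table13}
\begin{array}{c|c|c|c|c|c|c}
\mu&1\ (v\text{ square})&1\ (v\text{ non-square})&5,\,8&3,\,9&12&\text{other}\\ \hline
|\text{trace}|&6&4&6&4&0&2
\end{array}
\end{equation}

Over $K$, the curve $C(u,v)$ has potentially good reduction at an odd prime $\Fq$ if and only if $\ord_\Fq\mu=0$. In that case $\ord_\Fq\Delta=3\ord_\Fq v$. So good reduction forces $4\mid\ord_\Fq v$, and we may always scale so that $v$ and $w$ are units at every odd prime of good reduction. At $\Fq_7$, the curve has potentially good reduction with semistability defect $4$ exactly when $\ord_{\Fq_7}v$ and $\ord_{\Fq_7}w$ are equal and odd. We then say that it \emph{has defect $4$}.

\subsection{The curves and level lowering}

Let $a,b$ be coprime, let $\eps=\pm1$, and write $f_i=f_i(a,b)$. We define two curves of the form $C(u,v)$, the second only when $a+b\ne0$:
$$
\begin{array}{llll}
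W^\eps_{a,b}:&u=\varpi(a-\eps b),&v=\varpi(\omega_2+2\eps)f_1,&w=\varpi(\omega_1+2\eps)f_2;\\[3pt]
H_{a,b}:&u=(2-\omega_1)(a-b),&v=4(2-\omega_1)f_1,&w=(4-\omega_1^2)(a+b)^2 .
\end{array}
$$
They are instances of the usual Frey curve of signature $(p,p,2)$. Their analogues for $x^5+y^5=dz^p$ appear in~\cite{DF,multi}.

In each case $v$ and $w$ are coprime outside $14$, so the model is minimal and semistable there. For $H_{a,b}$ we have $-w=(\zeta-\zeta^{-1})^2(a+b)^2$, so its $2$-torsion field is $L$.

The next statement is a standard argument going back to Mazur; compare~\cite{FS}.

\begin{proposition}\label{P:lower}
Let $S$ be a finite set of primes containing $2$ and $7$, and let $p$ be large in terms of $S$. Let $A/K$ be an elliptic curve with a $K$-rational point of order $2$. Assume that $A$ is semistable outside $14$, and that $p$ divides the valuation of its minimal discriminant at every prime outside $S$. Then $\rhobar_{A,p}\simeq\rhobar_{A',p}$ for an elliptic curve $A'/K$ with the following properties.
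\begin{enumerate}
\item It has good reduction outside $S$. At each prime above $S\setminus\{2,7\}$ it has good or multiplicative reduction according as $A$ does. If $A$ has defect $4$, so does $A'$.
\item We have $a_\Fq(A')=a_\Fq(A)$ for every prime $\Fq\mid65$ of good reduction for $A$.
\item It has a $K$-rational point of order $2$. If $A[2]\subset A(L)$, then $4\mid\#A'(\F_\Fq)$ for every prime $\Fq$ outside $S$ that splits in $L$.
\end{enumerate}
\end{proposition}

\begin{proof}
Every elliptic curve over $K$ is modular~\cite{DNS}. For large $p$, the mod $p$ representation of a curve over $K$ that is semistable above $p$ is irreducible~\cite[Theorem~6]{FS}. By level lowering~\cite[Theorem~7]{FS}, $\rhobar_{A,p}$ therefore arises from a Hilbert newform of parallel weight $2$ whose level is supported on $S$ and divides the conductor of $A$. These newforms lie in a finite computable set.

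For each such newform with a non-rational eigenvalue, fix a prime $\Fq$ outside $S$ where this occurs. The eigenvalue at $\Fq$ is congruent, modulo a prime above $p$, to $a_\Fq(A)$ or to $\pm(\Norm\Fq+1)$. This bounds $p$. The remaining newforms correspond to elliptic curves $A'/K$, as $[K:\Q]$ is odd~\cite[Theorem~8]{FS}.

Let $\Fq$ be a fixed prime, not dividing $14$, of good reduction for $A'$. By the same congruences and Hasse's bound, once $p$ is large in terms of $\Fq$ the curve $A$ has good reduction at $\Fq$ and $a_\Fq(A)=a_\Fq(A')$. This gives (2) and the reduction types in (1). It also gives (3): for each candidate $A'$ violating (3), we apply it to one prime at which $\#A'(\F_\Fq)$ is odd, respectively to one split prime at which $4\nmid\#A'(\F_\Fq)$. Finally, a curve has defect $4$ if and only if inertia at $\Fq_7$ acts on its $p$-torsion through a group of order $4$.
\end{proof}

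\subsection{A descent}

\begin{lemma}\label{L:descent}
There is no $y\in K$ for which $\varpi y(y^2-1)$ is a non-zero square.
\end{lemma}

\begin{proof}
Let $C$ be the curve $Y^2=X(X^2-\varpi^2)$, and write $X=\varpi y$. We must show that $C(K)=C[2]$. The reductions of $C$ at $\Fl_1$ and $\Fl_2$ have $8$ and $20$ points, so the torsion subgroup is $C[2]$. It remains to prove that $C(K)=C[2]+2C(K)$.

The $2$-descent map has kernel $2C(K)$. It sends a point $P\notin C[2]$ to the square classes of
$$d_-=\varpi(y-1),\qquad d_+=\varpi(y+1),\qquad\text{where } d_-d_+\sim\varpi y .$$
The group $C(K_{\Fq_7})/2C(K_{\Fq_7})$ has order $4$, and the images of the four $2$-torsion points are distinguished by their $\Fq_7$-adic valuations. After translating $P$ by $C[2]$, we may thus assume that $d_-$ and $d_+$ are squares in $K_{\Fq_7}$. Their classes then lie in $2^\Z\calU$. Now $d_->0$ at the two real places where $\varpi<0$, and $d_+>0$ at the third. Hence, modulo squares,
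$$d_-\in\{1,2\},\qquad d_+\in\{1,2,\omega_2,2\omega_2\}.$$
We finish at $\Fq_2$, using~\eqref{E:delta1} and the fact that $y(y^2-1)$ has even valuation.

\emph{Suppose that $\ord y>0$.} Then $4\mid y$, so $d_-\sim1$ and $\delta(-\varpi)=0$. This is false.

\emph{Suppose that $y$ and $y\pm1$ are units.} Then $d_-\sim1$ and $\delta(d_+/d_-)=1/(y-1)\ne0$, so $d_+\sim\omega_2$. Thus $y\sim y+1\sim7$, and~\eqref{E:delta2} gives $y\equiv1\pmod2$, a contradiction.

\emph{Suppose that $y=1+2s$ with $\ord s\ge0$.} Then $s$ and $1+s$ have even valuation. So $d_-\sim2$ and $s\sim\varpi$, while $d_+\sim2$ or $d_+\sim2\omega_2$. If $d_+\sim2\omega_2$, then $y\sim7$ and $s\equiv\delta(y)=1\pmod 2$. Hence $s\equiv-1\pmod4$ and $\delta(\varpi)=1$, which is false. If $d_+\sim2$, then $y\sim s\sim1+s\sim\varpi$. In $\F_8$ we get $s=\delta(y)=\delta(\varpi)$, while~\eqref{E:delta2} gives $s=\delta(\varpi)^2$. So $\delta(\varpi)\in\F_2$, which is again false.

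Therefore $\ord y$ is negative and even. Then $d_\pm$ have even valuation and $d_+/d_-\equiv1\pmod4$. So $d_-\sim d_+\sim1$ and $P\in2C(K)$.
\end{proof}

\subsection{Complex multiplication}

\begin{proposition}\label{P:CM}
Let $a,b$ be coprime integers satisfying~\eqref{E:phi} with $p$ large, and suppose that $a\equiv\eps b\pmod{65}$. Then the image of the mod $p$ representation of $W=W^\eps_{a,b}$ lies in the normalizer of a Cartan subgroup.
\end{proposition}

\begin{proof}
By Proposition~\ref{P:overQ}, we have $7\mid a+b$ if and only if $\eps=-1$. So the parameters $v,w$ of $W$ both have $\Fq_7$-adic valuation $1$ if $\eps=1$, and $3$ if $\eps=-1$. Thus $W$ has defect $4$.

The element $(2+\eps\omega_1)(2+\eps\omega_2)$ is a square, since it is totally positive and generates the square of an ideal. Modulo each prime above $65$, the parameters of $W$ therefore satisfy $\mu=1$, with $v$ equal to $\eps\varpi$ times a non-zero square.

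Apply Proposition~\ref{P:lower} with $S=\{2,7\}$, and from now on let $u,v,w,\mu$ be the parameters of the resulting curve $W'$. By~\eqref{E:four} and~\eqref{E:table13},
\begin{equation}\label{E:local}
4\nmid\#W'(\F_{\Fq_5}),\qquad |a_{\Fl_i}(W')|=6,\,4,\,6\quad\text{for }i=1,2,3 .
\end{equation}
It suffices to prove that $u=0$, for then $W'$ has complex multiplication by $\Z[i]$.

The element $\mu$ is a unit outside $2$, and $1-\mu=u^2/v$ is zero or has odd valuation at $\Fq_7$. Hence $\mu\equiv1\pmod{\Fq_7}$, and so $\mu\in2^k\calU$ for some $k\in\Z$.

Modulo squares, $v$ and $w$ lie in $\pm7\cdot2^\Z\calU$. We combine~\eqref{E:four} with~\eqref{E:local}. Both $v$ and $w$ are non-squares modulo $\Fq_5$, where $2$ and $7$ are non-squares and all units are squares. So $v$ and $w$ have even valuation at $\Fq_2$, and $k$ is even. Both are non-squares modulo $\Fl_2$, so their classes lie in $\{\pm7,\pm\varpi\}$. At least one is a square modulo $\Fl_1$. After a $2$-isogeny we may therefore assume that $w\sim\pm\varpi$. By~\eqref{E:table13}, we also have
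$$\mu\in\{1,5,8\}\ \text{ modulo }\Fl_1\text{ and }\Fl_3,\qquad \mu\in\{1,3,9\}\ \text{ modulo }\Fl_2 .$$
Note that $1,3,9$ are the fourth powers in $\F_{13}^\times$, and that $5,8$ are non-squares.

Suppose that $v\sim\pm7$. Then $\mu\sim\omega_2$ is negative at some real place, so $1-\mu\sim7$. Thus $\mu$ and $1-\mu$ are non-squares modulo $\Fl_1$ and $\Fl_3$, which forces $\mu\equiv8$ at both primes. It follows that $2^{3k}=\Norm\mu$ is not a fourth power modulo $13$, so $k\ne0$. If $k\ge2$, then $1-\mu\equiv1\pmod4$ and $\delta(7)=0$. If $k\le-2$, then $1-\mu^{-1}\equiv1\pmod4$ and $\delta(-7\omega_2)=0$. Both conclusions are false.

Hence $v\sim\pm\varpi$ and $\mu$ is a square. So $\mu$ is a fourth power modulo every $\Fl_i$. Taking norms gives $4\mid k$, and then $\mu=x^4$ with $x\in K$, by Section~\ref{S:notation}. If $u\ne0$, then $1-x^4\sim\pm\varpi$, and one of $y=\pm x^2$ contradicts Lemma~\ref{L:descent}.
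\end{proof}

\section{Cartan images over the cubic field}\label{S:Cartan}

This section is independent of the Fermat equation. Its goal is the following result.

\begin{theorem}\label{T:Cartan}
Let $p$ be large, and let $A/K$ be an elliptic curve such that the image of $\rhobar_{A,p}$ lies in the normalizer of a Cartan subgroup. Let $\Fq,\Fq'$ be primes of $K$ above the same prime $q>p+1$. If $\ord_\Fq j(A)$ and $\ord_{\Fq'}j(A)$ are both negative, then they are equal.
\end{theorem}

\subsection{Vector-valued forms}

Write $e(x)=e^{2\pi ix}$. Let $G=\PGL_2(\F_p)$, let $T$ be its diagonal torus, and let $U$ be the subgroup generated by $\upsilon=\smat1101$. We call an irreducible unitary representation $(\tau,V)$ of $G$ \emph{good} if $\dim V>1$ and $\tau$ is not the Steinberg representation. (The quadratic twist of the Steinberg representation is good.) By the character table of $G$, a good representation contains each non-trivial character of $U$ exactly once, and has $\dim V^T=1$.

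Fix a good $\tau$ and a unit vector $v_1$ with $\tau(\upsilon)v_1=e(1/p)v_1$. For $p\nmid n$, the unit vector $v_n=\tau\smat100n v_1$ spans the $e(n/p)$-eigenspace of $\tau(\upsilon)$. The linear form
$$\alpha_0(x)=\sum_{n=1}^{p-1}\langle x,v_n\rangle$$
is $T$-invariant. As $\dim V^T=1$, we have $\alpha_0\circ\tau\smat0{-1}10=\pm\alpha_0$.

Let $\calS(\tau)$ be the space of $V$-valued cusp forms $F$ of weight $2$ with $F|\gamma=\tau(\gamma)F$ for all $\gamma\in\SL_2(\Z)$. Write $F=\sum_{n\ge1}F_n\,e(nz/p)$. For $p\nmid n$ we have $F_n=c_n(F)v_n$ with $c_n(F)\in\C$. Put
$$f_F(z)=\alpha_0(F(pz))=\sum_{p\nmid n}c_n(F)\,e(nz).$$
By the two properties of $\alpha_0$, this form lies in $S_2(\Gamma_0(p^2))$, and the Fricke involution multiplies it by a sign depending only on $\tau$.

For $p\nmid m$, the sum $\sum_\beta\tau(\beta)^{-1}F|\beta$ again lies in $\calS(\tau)$, where $\beta$ runs over the integral matrices of determinant $m$ modulo $\SL_2(\Z)$ on the left. The representatives $\beta=\smat a{pb}0d$ show that its image in $S_2(\Gamma_0(p^2))$ is $T_mf_F$. Hence the space of forms $f_F$ is spanned by eigenforms of all the $T_m$ with $p\nmid m$.

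\subsection{Non-vanishing of cubic twists}

Let $\chi$ be a cubic Dirichlet character of conductor $7$.

\begin{proposition}\label{P:nonvanishing}
Let $p$ be large. For every good $\tau$ there is $F\in\calS(\tau)$ such that $c_1(F)=1$, the form $f_F$ is an eigenform of all $T_m$ with $p\nmid m$, and $L(f_F,\chi,1)\ne0$.
\end{proposition}

\begin{proof}
By linearity, it is enough to find one $P\in\calS(\tau)$ with $L(f_P,\chi,1)\ne0$. Indeed, some eigenform $f_F$ then has a non-zero $L$-value, and a non-zero eigenform $f_F$ has $c_1(F)\ne0$.

The functional equation for twists~\cite[Theorem~3.66]{ShimuraBook} gives
\begin{equation}\label{E:afe}
L(f_P,\chi,1)=\sum_{p\nmid n}\frac{c_n(P)}{n}\bigl(\chi(n)+\eta\,\overline\chi(n)\bigr)e^{-2\pi n/(7p)},\qquad \eta=\pm\chi(p)^2g(\chi)^2/7,
\end{equation}
where $g(\chi)$ is the Gauss sum. We have $\eta^3=\pm J^2/7$, where the Jacobi sum $J=J(\chi,\chi)$ is a prime of norm $7$ in $\Z[e(1/3)]$. So $\eta$ is one of six fixed numbers, none of which is $-1$.

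We take for $P$ the Poincar\'e series
$$P(z)=\sum_{\gamma=\smat abcd\in\langle-1,\upsilon\rangle\backslash\SL_2(\Z)}(cz+d)^{-2}\,e(\gamma z/p)\,\tau(\gamma)^{-1}v_1,$$
summed by Hecke's method. Its coordinates are linear combinations of the cuspidal Poincar\'e series of weight $2$ on $\Gamma(p)$; see~\cite[\S5.7]{Rankin}. Thus $P\in\calS(\tau)$, and the usual Fourier expansion reads, for $p\nmid n$,
$$c_n(P)=\mathbf 1_{n=1}-2\pi\sqrt n\sum_{c\ge1}\frac{S_\tau(n,c)}{c}\,J_1\Bigl(\frac{4\pi\sqrt n}{pc}\Bigr),\qquad
S_\tau(n,c)=\sum_{d\in(\Z/c\Z)^\times}\langle\tau(\gamma)^{-1}v_1,v_n\rangle\,e\Bigl(\frac{a+nd}{pc}\Bigr).$$
Here $\gamma=\smat abcd\in\SL_2(\Z)$, and the summand is unchanged if $a$ or $d$ is altered by a multiple of $c$. We express $S_\tau$ through the classical Kloosterman sums $S(m,n;c)$.

If $p\nmid c$, choose $a\equiv d\equiv0\pmod p$. Then the unit vector $x_c=\tau(\gamma)^{-1}v_1$ depends only on $c$, and
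$$S_\tau(n,c)=\langle x_c,v_n\rangle\,S(p^{-2},n;c).$$
Moreover $\sum_{n=1}^{p-1}|\langle x_c,v_n\rangle|\le\sqrt p$, as $v_1,\dots,v_{p-1}$ are orthonormal.

If $p\mid c$, choose $a$ with $ad\equiv1\pmod{pc}$. Then $\tau(\gamma)^{-1}v_1=v_{a^2}$, so only the terms with $a^2\equiv n\pmod p$ survive. In $S(1,n;pc)$, summing over $d+kc$ for $k$ modulo $p$ selects the same terms, with weight $p$. Hence
$$S_\tau(n,c)=p^{-1}S(1,n;pc).$$

In both cases, Weil's bound shows that the sum of $|S_\tau(n,c)|$ over $kp<n<(k+1)p$ is at most $2\sigma_0(c)\sqrt{pc}$, where $\sigma_0$ counts divisors. Since $|J_1(x)|\le x/2$, we get for every $k\ge0$
$$\sum_{kp<n<(k+1)p}\frac{|c_n(P)-\mathbf 1_{n=1}|}{n}\le\frac{8\pi^2}{\sqrt p}\sum_{c\ge1}\frac{\sigma_0(c)}{c^{3/2}} .$$
In~\eqref{E:afe}, this block has weight at most $2e^{-2\pi k/7}$. Therefore $L(f_P,\chi,1)=1+\eta+O(p^{-1/2})$, with an absolute and effective implied constant.
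\end{proof}

\subsection{Integrality}

Let $q>p+1$ be prime, so that $q\nmid\#G$. Fix an isomorphism $\C\simeq\Qbar_q$. Let $R$ be the valuation ring of $\Qbar_q$ and $\Fm$ its maximal ideal, and normalize $\ord q=1$.

\begin{lemma}\label{L:integral}
Let $F$ be as in Proposition~\ref{P:nonvanishing}, and let $M\subset V$ be a $G$-stable $R$-lattice containing $v_1$. Then $F_n\in M$ for all $n\ge1$.
\end{lemma}

\begin{proof}
This is clear for $p\nmid n$, because $c_n(F)$ is a Hecke eigenvalue. Suppose that it fails for some $n$. Cusp forms have bounded denominators, so there is $c\in\Fm$ such that all the $cF_n$ lie in $M$, but not all lie in $\Fm M$.

We have $cF_n\in\Fm M$ for $p\nmid n$, and $\tau(\upsilon)F_n=F_n$ for $p\mid n$. So all coefficients of $(\tau(\upsilon)-1)cF$ lie in $\Fm M$. By the expansion principle~\cite[\S1.6]{Katz}, if a form on $\Gamma(p)$ has all its coefficients in $\Fm$, then so do its transforms under $\SL_2(\Z)$. Hence
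$$(\tau(\upsilon)-1)\,\tau(\gamma)\,cF_n\in\Fm M\qquad\text{for all }n\text{ and all }\gamma\in\SL_2(\Z).$$
Thus the class of $cF_n$ in $M/\Fm M$ is fixed by the conjugates of $\upsilon$, which generate $\SL_2(\F_p)$. This group has order prime to $q$ and no non-zero invariants in $V$. Averaging over it gives $cF_n\in\Fm M$ for all $n$, a contradiction.
\end{proof}

\begin{lemma}\label{L:type}
Let $N\subset G$ be the image of the normalizer of a Cartan subgroup, and let $h\in G$. There exist a good $(\tau,V)$, a $G$-stable $R$-lattice $M\subset V$ containing $v_1$, and an $N$-invariant linear form $\alpha:M\to R$ such that $\alpha(\tau(h)v_1)\in R^\times$.
\end{lemma}

\begin{proof}
In $R[G]$, consider
$$\epsilon_N=\frac1{\#N}\sum_{g\in N}g,\qquad\epsilon_U=\frac1p\sum_{k=0}^{p-1}e(-k/p)\,\upsilon^k,\qquad x=\epsilon_Nh\epsilon_U .$$
View the reduction $\bar x$ modulo $\Fm$ as a function on $N\backslash G$. Since $p\nmid\#N$, this function is non-zero. It is supported on one $U$-orbit, and transforms under $U$ by a non-trivial character.

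As $q\nmid\#G$, we have $R[G]=\prod_\tau\End_R(M_\tau)$, where $M_\tau$ is a stable lattice in the irreducible representation $\tau$. We claim that $\bar x$ has a non-zero component at a good $\tau$. Otherwise $\bar x$ lies in the Steinberg component, because $\epsilon_U$ kills the one-dimensional representations.

In the non-split case, $N$ is transitive on $\PP^1(\F_p)$, so the Steinberg representation does not occur in the functions on $N\backslash G$. In the split case it occurs once. Here $N\backslash G$ is the set of two-element subsets of $\PP^1(\F_p)$, and we get $\bar x(\{y,y'\})=\kappa(y)+\kappa(y')$ for some function $\kappa$. As $\bar x$ is supported on one $U$-orbit, it vanishes either on all the subsets containing $\infty$ or on all the others. In both cases $\kappa$ is constant on $\F_p$, so $\bar x$ is $U$-invariant. This contradiction proves the claim.

Take such a $\tau$, and scale $M=M_\tau$ so that $\tau(\epsilon_U)M=Rv_1$. Then $\tau(\epsilon_Nh)v_1\notin\Fm M$. We let $\alpha$ be $\tau(\epsilon_N)$ followed by a suitable coordinate function on $M$.
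\end{proof}

\subsection{Proof of Theorem~\ref{T:Cartan}}

Suppose that $\ord_{\Fq'}j(A)<\ord_\Fq j(A)<0$. Choose a basis of $A[p]$, written as a column $\mathbf b$. The absolute Galois group of $K$ moves $\mathbf b$ by matrices whose classes lie in a group $N$ as in Lemma~\ref{L:type}.

Let $\iota,\iota':\Qbar\to\Qbar_q$ be embeddings inducing $\Fq$ and $\Fq'$. Under $\iota$, the curve $A$ becomes a Tate curve $\mathbb G_m/t^{p\Z}$, and $\mathbf b$ becomes $h$ times the basis $(t,e(1/p))$ for some $h\in\GL_2(\F_p)$. Define $t'$ and $h'$ in the same way from $\iota'$. Then
\begin{equation}\label{E:vals}
1/p\le\ord t<\ord t' .
\end{equation}
Choose $\tau,M,\alpha$ by Lemma~\ref{L:type} for this $h$, and then $F$ by Proposition~\ref{P:nonvanishing}.

\emph{The global step.} Let $f$ be the newform with the same eigenvalues as $f_F$ away from $p$. The differential $2\pi if_F(z)\,dz$ comes from an invariant differential $\Omega$ on a quotient $B/\Q$ of $J_0(p^2)$ that is isogenous to a power of the abelian variety $A_f$.

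We have $L(f,\chi,1)\ne0$. By Shimura's algebraicity theorem~\cite{ShimuraPeriods}, and because $f$ has totally real coefficients, the same holds for every Galois conjugate of $f$, with $\chi$ and with $\overline\chi$. Kato's theorem~\cite[Corollary~14.3]{Kato} says that the $\chi$-part of $A_f(K)$ is finite when $L(A_f,\chi,1)\ne0$. Consequently
\begin{equation}\label{E:torsion}
Q-\sigma Q\ \text{ is a torsion point for every }Q\in B(K).
\end{equation}

A basis $(b_1,b_2)$ of $A[p]$ defines the point $A/\langle b_1\rangle\to A\to A/\langle b_2\rangle$ of $X_0(p^2)$. For $g\in G$, let $P_g\in B(\Qbar)$ be the image of the point defined by $g\mathbf b$, the cusp $\infty$ being sent to $0$. For each $g$, the sum $\sum_{g'\in gN}P_{g'}$ lies in $B(K)$.

Since $\tau$ is irreducible and $\alpha$ is $N$-invariant, we can write
$$\alpha=\sum_{g\in G}\varphi(g)\,\alpha_0\circ\tau(g),$$
where $\varphi:G\to\Qbar_q$ is constant on each coset $gN$. Let $\log_\Omega:B(\Qbar_q)\to\Qbar_q$ be the $q$-adic logarithm attached to $\Omega$. It is a homomorphism, so it kills torsion. Put
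$$I(\iota)=\sum_{g\in G}\varphi(g)\log_\Omega(\iota P_g),$$
and define $I(\iota')$ with the same $\varphi$ and $\Omega$. The restrictions of $\iota$ and $\iota'$ to $K$ differ by a power of $\sigma$. So~\eqref{E:torsion} gives $I(\iota)=I(\iota')$.

\emph{The local step.} For a variable $s$, the Tate curve $\mathbb G_m/s^{p\Z}$ with the basis $g\cdot(s,e(1/p))$ defines a point of $X_0(p^2)$ over $\Z_q[e(1/p)][[s]]$. At $s=0$ this point is a cusp. The pull-back of $\Omega$ along it is
$$\sum_{n\ge1}\alpha_0(\tau(g)F_n)\,s^n\,\frac{ds}s .$$
For $g\in\SL_2(\Z)$ this is the identity $F|g=\tau(g)F$ with $s=e(z/p)$. The general case follows, as both sides depend only on $Tg$.

The variety $B$ has good reduction at $q$, and cusps have torsion image in $B$ by the Manin--Drinfeld theorem. So on the disc $\ord s>0$, the function $\log_\Omega$ is obtained by integrating term by term. This gives
$$I(\iota)=\sum_{n\ge1}\alpha(\tau(h)F_n)\frac{t^n}n,\qquad I(\iota')=\sum_{n\ge1}\alpha(\tau(h')F_n)\frac{t'^{\,n}}n .$$
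All the values of $\alpha$ here lie in $R$, by Lemma~\ref{L:integral}, and $\alpha(\tau(h)F_1)$ is a unit. For $n\ge2$ we have $\ord n\le(n-1)/(q-1)<(n-1)/p$. It now follows from~\eqref{E:vals} that
$$\ord I(\iota)=\ord t<\ord t'\le\ord I(\iota').$$
This contradicts $I(\iota)=I(\iota')$. \qed

\section{Proof of Theorems~\ref{T:phi} and~\ref{T:alln}}

\begin{proposition}\label{P:key}
Let $a,b$ be coprime integers satisfying~\eqref{E:phi} with $p$ large. If $a\equiv\eps b\pmod{65}$ with $\eps=\pm1$, then $(a,b)=\pm(1,\eps)$.
\end{proposition}

\begin{proof}
Suppose that a prime $q\ne7$ divides $\phi_7(a,b)$. Then $q>p+1$, by Proposition~\ref{P:overQ}. Choose $\Fq\mid q$ with $k=\ord_\Fq f_1(a,b)>0$, so that also $\ord_{\sigma\Fq}f_2(a,b)=k$. Outside $14$, the discriminant of $W=W^\eps_{a,b}$ is $f_1^2f_2$ up to a unit. Hence
$$\ord_\Fq j(W)=-2k,\qquad\ord_{\sigma\Fq}j(W)=-k .$$
This is impossible by Proposition~\ref{P:CM} and Theorem~\ref{T:Cartan}. So $\phi_7(a,b)\in\{1,7\}$ and $|a|,|b|\le1$.
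\end{proof}

\subsection{Proof of Theorem~\ref{T:phi}}

A solution $(a,b)$ has $7\mid a+b$. For large $p$ it therefore falls under case (III) of Proposition~\ref{P:overQ}, and Proposition~\ref{P:key} applies with $\eps=-1$. \qed

\subsection{Proof of Theorem~\ref{T:alln}}\label{ss:alln}

Let $d\in\calD$ be a multiple of $m$. Let $(a,b,c)$ be a non-trivial primitive solution of~\eqref{E:main}, and let $p$ be a prime factor of $n$. Then~\eqref{E:phi} holds and $m\mid a+b$.

We claim that case (III) of Proposition~\ref{P:overQ} holds if $p$ is large in terms of $m$. For $m=4,6,7$ this is immediate from the conditions in (I) and (II). In the remaining cases $m$ is prime, and
$$a_m(E')=a_m(E_{a,b})=a_m(E_{1,-1})$$
for $p$ large in terms of $m$. The claim then follows from~\eqref{E:tableE} and Lemma~\ref{L:mod4}.

In case (III), Theorem~\ref{T:phi} gives $a+b=0$, which is excluded. So $p$ is bounded in terms of $m$ alone. By Darmon--Granville~\cite[Theorem~1]{DG}, a binary sextic form without repeated factors represents $p$th powers at only finitely many coprime pairs, for each fixed $p\ge2$. We apply this to $\phi_7$ and $7^{p-1}\phi_7$. Thus $(a,b)$ lies in a finite set depending only on $m$. As $d$ divides the non-zero integer $a^7+b^7$, part (1) follows.

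By Landau's theorem (see~\cite[\S2]{Serre}), the number of $d\le x$ in $\calD$ is asymptotic to a positive constant times $x(\log x)^{-1/6}$. For $m\in\calD$, the multiples of $m$ in $\calD$ form the set $m\calD$, which therefore has relative density $1/m$. By part (1) and inclusion--exclusion, the upper relative density of $\calD\setminus\calD_0$ is at most $\prod(1-1/\ell)$, the product being over any finite set of primes $\ell\equiv5\pmod{28}$. This product can be made arbitrarily small. \qed

\section{Proof of Theorem~\ref{T:alld} and Corollary~\ref{C:finite}}\label{S:alld}

\subsection{Proof of Theorem~\ref{T:alld}}

Let $(a,b,c)$ be a non-trivial primitive solution, and let $p\mid n$ be large in terms of the set $S$ of primes dividing $14d$. By Theorem~\ref{T:phi}, we are in case (I) or (II) of Proposition~\ref{P:overQ}. Then $4$, $5$ and $7$ do not divide $d$. As $d\ge3$, it has a prime factor $\ell_0\nmid14$.

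Since $7\nmid a+b$, the curve $H=H_{a,b}$ has defect $4$. It has multiplicative reduction at every odd prime of $K$ dividing $d$. Proposition~\ref{P:lower} gives a curve $H'=C(u,v)$ with the same two properties. In Steps 1--3, the symbols $u,v,w,\mu$ refer to $H'$. Thus $\mu$ is a unit outside $2d$, and is not a unit at any odd prime dividing $d$.

\smallskip
\emph{Step 1: the Legendre parameter of $H'$.} Since $5\mid ab(a-b)$, the element $f_1(a,b)$ is a square modulo $\Fq_5$. The elements $2-\omega_1$ and $4-\omega_1^2$ have norm $7$, so they are non-squares there. By~\eqref{E:four}, we get $4\nmid\#H(\F_{\Fq_5})=\#H'(\F_{\Fq_5})$. Hence neither $v$ nor $-w$ is a square in $K$.

On the other hand, one of them is a square modulo each prime outside $S$ that splits in $L$. A group is not the union of two proper subgroups, so by Chebotarev's theorem one of them is a square in $L$. After a $2$-isogeny, we may assume that it is $-w$. Then
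$$H':\ Y^2=X(X-\theta)(X-\bar\theta)\qquad\text{with }\theta\in L .$$
The number $\lambda=\theta/\bar\theta$ satisfies $\lambda\bar\lambda=1$ and $(1-\lambda)(1-\bar\lambda)=4\mu$.

\smallskip
\emph{Step 2: Kronecker's theorem.} Let $\FQ$ be a prime of $L$ at which $\lambda$ is not a unit. Then $\FQ\mid2d$ and $\FQ\ne\overline\FQ$. As $d\in\calD$, the residue characteristic of $\FQ$ is $2$ or $4$ modulo $7$, so $\sigma\FQ=\FQ$.

It follows that $\xi=\sigma\lambda/\lambda$ is a unit. All its conjugates have absolute value $1$, so it is a root of unity. Its norm to $\Q(\sqrt{-7})$ is $1$, so $\xi^7=1$. Since $\sigma\xi/\xi=\xi$, we obtain
$$\lambda=\xi\lambda_0\qquad\text{with }\lambda_0\in\Q(\sqrt{-7}).$$

\smallskip
\emph{Step 3: we have $\xi=1$.} Suppose not. We first show that there is no prime $\FQ$ of $L$ with $\lambda\equiv1\pmod\FQ$. Such a prime would lie over some $\ell\mid2d$. If $\ell\not\equiv6\pmod7$, then $\sigma\FQ=\FQ$. If $\ell\equiv6\pmod7$, then $\lambda$ is a unit and $\mu$ is a non-unit at every prime above $\ell$, so $\lambda\equiv1$ modulo all these primes. In both cases $\sigma\lambda\equiv1\pmod\FQ$, so $\xi\equiv1\pmod\FQ$. This is impossible, as $\ell\ne7$.

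In particular $\lambda_0\equiv-1\pmod{\sqrt{-7}}$. By Hilbert's Theorem~90, we can write $\lambda_0=-\beta/\bar\beta$, where $\beta$ and $\bar\beta$ are coprime integers of $\Q(\sqrt{-7})$. After conjugating by $\Gal(L/\Q)$, we may assume that $\xi=\zeta^2$. Then
$$1-\lambda=\zeta\rho/\bar\beta,\qquad\text{where }\rho=\zeta\beta+\zeta^{-1}\bar\beta .$$
The integer $\rho$ is prime to $\bar\beta$, so it is a unit by the previous paragraph.

Write $\beta=x+y(\zeta^3+\zeta^5+\zeta^6)$ with $x,y\in\Z$. Then $\rho=x\omega_1+y(1-\omega_2)$, and
$$\Norm_{K/\Q}\rho=x^3-5x^2y-8xy^2-y^3=\pm1 .$$
This is the case $k=6$ of the family $x^3-(k-1)x^2y-(k+2)xy^2-y^3=\pm1$, which Thomas~\cite{Thomas} solved for $0\le k\le1000$. Its only solutions are $\pm(1,0)$, $\pm(0,1)$ and $\pm(1,-1)$. So $\beta\bar\beta=x^2-xy+2y^2\in\{1,2,4\}$, and $4\mu=\rho^2/(\beta\bar\beta)$ is a unit outside $2$. But $\mu$ is not a unit above $\ell_0$. This contradiction shows that $\xi=1$.

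\smallskip
\emph{Step 4: conclusion.} Now $\lambda=\theta_0/\bar\theta_0$ with $\theta_0\in\Q(\sqrt{-7})$, and $\theta/\theta_0\in K$. So $H'$ is a quadratic twist of an elliptic curve over $\Q$. Twisting that curve over $\Q$ if necessary, we may assume that it has good reduction at $5$, and in case (II) also at $13$.

Assume that we are in case (I). The trace $a_{\Fq_5}(H')$ equals $\pm(k^3-15k)$ for an integer $k$ with $|k|\le4$. By Step 1 it is divisible by $4$, so it is $0$ or $\pm4$. However, modulo $\Fq_5$ the curve $H$ is a quadratic twist of $H_{1,0}$, whose Hasse invariant is $4(2-\omega_1)(4-\omega_1)$. The norm of this element is $4^3\cdot7\cdot71\equiv3\pmod5$. Hence $a_{\Fq_5}(H)\equiv\pm3\pmod5$, a contradiction.

Assume that we are in case (II). The three numbers $|a_{\Fl_i}(H)|=|a_{\Fl_i}(H')|$ are equal. The $\mu$-parameter of $H$ is $(2+\omega_1)(a+b)^2/(4f_1)$, and~\eqref{E:table13} gives the following values.
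$$
\begin{array}{c|ccc}
a/b\text{ or }b/a\text{ modulo }13&0&3&4\\ \hline
\mu\text{ modulo }\Fl_1,\Fl_2,\Fl_3&(12,9,3)&(2,5,9)&(11,3,2)\\
|a_{\Fl_i}(H)|&(0,4,4)&(2,6,4)&(2,4,2)
\end{array}
$$
The only possibility left is $a\equiv b\pmod{13}$. Thus $a\equiv b\pmod{65}$, and Proposition~\ref{P:key} gives $(a,b)=\pm(1,1)$. This contradicts $d\ge3$. \qed

\subsection{Proof of Corollary~\ref{C:finite}}

By Theorem~\ref{T:alld}, the prime factors of $n$ are bounded. As in \S\ref{ss:alln}, this leaves finitely many pairs $(a,b)$. We have $|c|\ge2$, since a solution with $|c|=1$ would give one for every odd exponent. So each pair accounts for finitely many $(c,n)$. \qed

\end{document}
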